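\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{R}^n_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\,\mathrm{dv}}
\newcommand{\im}{\int_M}
\newcommand{\idm}{\int_{\partial M}}
\newcommand{\ih}{\int_{\hn}}
\newcommand{\idh}{\int_{\partial\hn}}
\newcommand{\rh}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sign-changing solutions by direct minimization]{Sign-changing solutions to the Yamabe problem with boundary by direct minimization}
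\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clapp, Pellacci and Pistoia proved that the Yamabe problem with boundary has a least energy sign-changing solution on every positive compact manifold of dimension $n\geq7$ with a nonumbilic boundary point. We give a short proof, valid at once for all values of the prescribed mean curvature. The solution is found by direct minimization, without Palais--Smale sequences or blow-up analysis. The energy estimate comes from an explicit test function and is computed in full.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth compact Riemannian manifold $(M,g)$ of dimension $n\geq3$ with nonempty boundary, we study the equations
\begin{equation}\label{problem}
\begin{cases}
-\Delta u+c_nRu=a_n|u|^{p-2}u&\text{on }M,\\
\partial_\nu u+d_nhu=b|u|^{q-2}u&\text{on }\partial M.
\end{cases}
\end{equation}
Here $R$ denotes the scalar curvature, $h$ the mean curvature of $\partial M$ and $\nu$ the outer unit normal. The parameter $b$ is real, and
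$$p:=\tfrac{2n}{n-2},\quad q:=\tfrac{2(n-1)}{n-2},\quad a_n:=n(n-2),\quad c_n:=\tfrac{n-2}{4(n-1)},\quad d_n:=\tfrac{n-2}{2}.$$

Positive solutions describe conformal metrics whose scalar curvature and boundary mean curvature are both constant. Their theory was developed by Cherrier \cite{che}, Escobar \cite{e1,e4} and Han and Li \cite{hl0,hl}. Much less is known about solutions that change sign. On closed manifolds, those of least energy were obtained by Ammann and Humbert \cite{ah} through the second Yamabe invariant. An account of the later work, including the results of Ho and Pyo for $b=0$ and of Ho, Lee and Shin for the scalar flat problem, is given in \cite{cpp}.

Throughout, $M$ is assumed to be \emph{positive}: for some $\lambda_1>0$ and all $u\in H^1(M)$,
$$\sQ u:=\im(|\nabla u|^2+c_nRu^2)\dv+d_n\idm hu^2\dd\sigma\geq\lambda_1\im u^2\dv .$$
As in \cite{cpp}, a solution of \eqref{problem} is a critical point in $H^1(M)$ of the energy
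$$J(u):=\frac12\sQ u-\frac{a_n}{p}\im|u|^p\dv-\frac bq\idm|u|^q\dd\sigma .$$
Our purpose is to give a simple proof of the following theorem of Clapp, Pellacci and Pistoia. They proved it in \cite{cpp} for $b\geq0$ and in \cite{cpp2} for $b<0$.

\begin{theorem}\label{thm:main}
Let $n\geq7$ and suppose that some point of $\partial M$ is not umbilic. Then, for every $b\in\R$, problem \eqref{problem} has a least energy sign-changing solution.
\end{theorem}

To explain the argument, write $u^+:=\max\{u,0\}$, $u^-:=\min\{u,0\}$ and
\begin{align*}
\cN&:=\{u\in H^1(M)\smallsetminus\{0\}:J'(u)u=0\},&\mu_1&:=\inf_\cN J,\\
\cE&:=\{u\in H^1(M):u^+\in\cN,\ u^-\in\cN\},&\mu_2&:=\inf_\cE J.
\end{align*}
All sign-changing solutions lie in $\cE$, so it suffices to find a critical point in $\cE$ with energy $\mu_2$. Following \cite{cpp}, we deduce this from the inequality
\begin{equation}\label{eq:gap}
\mu_2<\mu_1+S,
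\end{equation}
where $S$ is the energy of the bubble on the half-space, denoted there by $\mu_1(B_b)$.

In \cite{cpp,cpp2}, a minimax description of $\mu_2$ and a deformation argument produce a Palais--Smale sequence that stays away from the functions of constant sign. A blow-up analysis shows that it converges if \eqref{eq:gap} holds. To check \eqref{eq:gap}, the authors estimate the interaction between a positive solution and the test function of Han and Li, whose energy expansion is quoted from \cite{hl}. For $b\geq0$ that function contains a correction term, the construction of which is a substantial part of \cite{hl}.

We replace these steps by three observations.
\begin{enumerate}
\item Below the level $S$, the quantity $\max_{s\geq0}J(su)$ does not increase under weak limits of sequences in $\cN$. This can be applied separately to the positive and negative parts of \emph{any} minimizing sequence in $\cE$.
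\item A bubble of scale $\eps$ can be placed in a hole of radius comparable to $\sqrt\eps$, cut out of a minimizer for $\mu_1$, at a cost $o(\eps^2)$. The supports are then disjoint, and there is no interaction to estimate.
\item The correction to the bubble can be written down, see \eqref{eq:Z}. A few integrations by parts show that the corrected bubble gains a multiple of $\eps^2$, whatever the sign of $b$.
\end{enumerate}
Apart from basic facts on measures, Sobolev spaces and Riemannian geometry, we quote the Brezis--Lieb lemma, the Poincar\'e--Miranda theorem, the existence of conformal Fermi coordinates, and a sharp Sobolev inequality on the Euclidean half-space. No result from \cite{cpp,cpp2,hl} is used, and neither is elliptic regularity.

Several of the ideas have a history. Pairing a ground state with a bubble goes back to Cerami, Solimini and Struwe \cite{css}, and minimization on $\cE$ was used for subcritical problems by Castro, Cossio and Neuberger \cite{ccn}. Lemma \ref{lem:critical} is a variant of a known argument; see Liu, Wang and Wang \cite{lww}. The splitting of minimizing sequences is due to Brezis and Lieb \cite{bl}, and the use of limit measures to Lions \cite{lions}. The idea of correcting the bubble is taken from \cite{hl}. Explicit corrections of the same shape as ours appear for the scalar flat problem in Marques \cite{m2} and Kim, Musso and Wei \cite{kmw}, and rational multiples of the bubble are used by Gong, Kim, Musso and Wei \cite{gkmw} to study noncompactness.

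Section \ref{sec:setting} shows that \eqref{eq:gap} yields a solution. Section \ref{sec:test} contains the test function and the proof of Theorem \ref{thm:main}. A lower bound for the energy of weakly null sequences is proved in the appendix.

\section{The variational setting}\label{sec:setting}

The trace inequality gives $\sQ u\geq\frac12\|u\|_{H^1}^2-C\im u^2$. Since $M$ is positive, $\|u\|:=\sqrt{\sQ u}$ is therefore an equivalent norm on $H^1(M)$. For each $s\geq0$, the number $J(su)$ is a linear function of the triple
$$I(u):=\Big(\sQ u,\ \im|u|^p\dv,\ \idm|u|^q\dd\sigma\Big).$$

\begin{lemma}\label{lem:nehari}
\begin{itemize}
\item[$(a)$] For $u\neq0$ there is $s_u>0$, depending continuously on $I(u)$, such that $\frac{\mathrm d}{\mathrm ds}J(su)$ is positive on $(0,s_u)$ and negative on $(s_u,\infty)$. Thus $s_uu\in\cN$ and
$$m(u):=\max_{s\geq0}J(su)=J(s_uu).$$
\item[$(b)$] $\mu_1=\inf_{u\neq0}m(u)>0$, and $J(u)\geq(\frac12-\frac1q)\|u\|^2$ for $u\in\cN$.
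\item[$(c)$] If $u\geq0\geq v$ are nontrivial and $uv=0$ a.e., then $s_uu+s_vv$ belongs to $\cE$ and has energy $m(u)+m(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a):$ If $I(u)=(\alpha,\beta,\gamma)$, then $s^{1-q}\frac{\mathrm d}{\mathrm ds}J(su)=\alpha s^{2-q}-a_n\beta s^{p-q}-b\gamma$. As $\alpha,\beta>0$ and $2<q<p$, this decreases strictly from $+\infty$ to $-\infty$, and its zero is continuous in $(\alpha,\beta,\gamma)$.

$(b):$ By the Sobolev and trace inequalities, $J$ has a positive lower bound on a small sphere about $0$. On $\cN$ we have $J(u)=J(u)-\frac1qJ'(u)u\geq(\frac12-\frac1q)\|u\|^2$.

$(c):$ The two summands are the positive and negative parts of the sum, and $J(w)=J(w^+)+J(w^-)$ for every $w$.
\end{proof}

Write the points of $\hn$ as $x=(x',t)$, with $x'\in\R^{n-1}$ and $t>0$, and set
$$T:=\frac b{n-2},\qquad y:=(x',t+T),\qquad D:=1+|y|^2,\qquad U:=D^{-(n-2)/2}.$$
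The \emph{bubble} $U$ satisfies $-\Delta U=a_nU^{p-1}$ in $\hn$ and $-\partial_tU=bU^{q-1}$ on $\partial\hn$. Hence it is a critical point of
$$J_0(f):=\frac12\ih|\nabla f|^2-\frac{a_n}p\ih|f|^p-\frac bq\idh|f|^q .$$
By the proof of Lemma \ref{lem:nehari}$(a)$, the function $s\mapsto J_0(sU)$ has its maximum at $s=1$. We put
$$S:=J_0(U)>0,\qquad\Lambda:=\ih U^p,\qquad\psi(\theta):=n\theta^{1-1/n}-(n-1)\theta .$$
Note that $\psi\geq0$ on $[0,1]$ and $\psi(1)=1$.

\begin{lemma}\label{lem:null}
If $w_k\rh0$ weakly in $H^1(M)$ and $\im|w_k|^p\dv\to\theta\Lambda$, then
$$\liminf_{k\to\infty}J(w_k)\geq S\psi(\theta).$$
\end{lemma}

The proof is given in Appendix \ref{app}. The next proposition is the only compactness statement that we need.

\begin{proposition}\label{prop:lsc}
Let $v_k\in\cN$ and $J(v_k)\to c<S$. Then a subsequence converges, weakly in $H^1(M)$ and a.e., to a function $v\neq0$ with $m(v)\leq c$.
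\end{proposition}

\begin{proof}
The sequence is bounded by Lemma \ref{lem:nehari}$(b)$. So we may assume that $v_k\to v$ weakly, a.e.\ on $M$ and a.e.\ on $\partial M$, and that $\im|v_k-v|^p\dv\to\theta\Lambda$ for some $\theta\geq0$. The Brezis--Lieb lemma \cite{bl} says that $\int|f_k|^r-\int|f_k-f|^r\to\int|f|^r$ whenever $(f_k)$ is bounded in $L^r$ and $f_k\to f$ a.e. Together with weak convergence, it gives $I(v_k)=I(v)+I(v_k-v)+o(1)$. Since $J(v_k)\geq J(sv_k)$, Lemma \ref{lem:null} yields
\begin{equation}\label{eq:key}
c\geq J(sv)+S\psi(s^p\theta)\qquad\text{for all }s\geq0 .
\end{equation}

Suppose that $v=0$. If $\theta>0$, the choice $s^p\theta=1$ gives $c\geq S$, which is false. If $\theta=0$, the trace embedding $W^{1,1}(M)\hookrightarrow L^1(\partial M)$ and the identity $2(q-1)=p$ give
$$\idm|v_k|^q\dd\sigma\leq C\im|v_k|^{q-1}(|v_k|+|\nabla v_k|)\dv\leq C\|v_k\|\Big(\im|v_k|^p\dv\Big)^{1/2}\to0 .$$
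As $v_k\in\cN$, it follows that $I(v_k)\to0$, contradicting $J(v_k)\geq\mu_1>0$.

Thus $v\neq0$. If $s_v^p\theta>1$, there is $s<s_v$ with $s^p\theta=1$. Then $J(sv)\geq0$, and \eqref{eq:key} again gives $c\geq S$. So $s_v^p\theta\leq1$, and \eqref{eq:key} with $s=s_v$ gives $c\geq m(v)$.
\end{proof}

\begin{lemma}\label{lem:critical}
If $u\in\cE$ and $J(u)=\mu_2$, then $J'(u)=0$.
\end{lemma}

\begin{proof}
Fix $\varphi\in H^1(M)$ and $\delta\in(0,1)$. For $(r,s)\in[1-\delta,1+\delta]^2$ let $w:=ru^++su^-+\eps\varphi$. The maps $w\mapsto w^\pm$ are continuous in $H^1(M)$. Hence, as $\eps\to0$, we have $w^+\to ru^+$ and $w^-\to su^-$ uniformly on the square. By Lemma \ref{lem:nehari}$(a)$, for small $\eps\in(0,\delta)$ the functions $w^\pm$ are nontrivial and
$$J'(w^+)w^+\gtrless0\ \text{ if }r=1\mp\delta,\qquad J'(w^-)w^-\gtrless0\ \text{ if }s=1\mp\delta .$$
The Poincar\'e--Miranda theorem \cite{k} states that two continuous functions with these signs on the sides of a square have a common zero. At that point $w\in\cE$, and so
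$$J(ru^++su^-+\eps\varphi)\geq\mu_2=J(u^+)+J(u^-)\geq J(ru^++su^-).$$
By the mean value theorem, $J'(ru^++su^-+\eps'\varphi)\varphi\geq0$ for some $\eps'\in(0,\delta)$. Letting $\delta\to0$ we get $J'(u)\varphi\geq0$, and $\varphi$ is arbitrary.
\end{proof}

\begin{theorem}\label{thm:criterion}
If $\mu_2<\mu_1+S$, then $\mu_2$ is attained in $\cE$ at a solution of \eqref{problem}.
\end{theorem}

\begin{proof}
Take $u_k\in\cE$ with $J(u_k)\to\mu_2$. Along a subsequence, $J(u_k^\pm)\to c_\pm\geq\mu_1$ with $c_++c_-=\mu_2$. Therefore $c_\pm\leq\mu_2-\mu_1<S$. By Proposition \ref{prop:lsc} we may assume that $u_k^\pm\to v_\pm\neq0$ a.e., with $m(v_\pm)\leq c_\pm$. Clearly $v_+\geq0\geq v_-$ and $v_+v_-=0$ a.e. Lemma \ref{lem:nehari}$(c)$ provides an element of $\cE$ with energy at most $c_++c_-=\mu_2$. It is a solution by Lemma \ref{lem:critical}.
\end{proof}

\section{The energy of the test function}\label{sec:test}

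From now on $n\geq7$. We write $B_\rho(\xi)$ for the ball of radius $\rho$ about $\xi$ in $M$.

\begin{proposition}\label{prop:test}
Let $\xi\in\partial M$ be nonumbilic. There are $c_0,C_0>0$ such that, for each small $\eps>0$, some nontrivial $W_\eps\geq0$ in $H^1(M)$, supported in $B_{C_0\sqrt\eps}(\xi)$, satisfies
$$m(W_\eps)\leq S-c_0\eps^2 .$$
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} If $\tilde g=\varphi^{4/(n-2)}g$, then $J_{\tilde g}(u)=J_g(\varphi u)$, and the two metrics have the same umbilic points. So we are free to change $g$ conformally. Let $(x',t)$ be Fermi coordinates at $\xi$: the $x_i$ are normal coordinates on $\partial M$, $t$ is the distance to $\partial M$, and $g=\mathrm dt^2+g_{ij}\,\mathrm dx_i\,\mathrm dx_j$. Indices run from $1$ to $n-1$. By Marques \cite[Proposition 3.1]{m1}, for any $N$ there is a conformal metric with $\det g=1+O(|x|^N)$ in its Fermi coordinates at $\xi$. We take $N=3$. Taylor's formula gives
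$$g^{ij}=\delta_{ij}+2t\pi_{ij}+A_{ij}(x)+O(|x|^3),$$
where the $A_{ij}$ are homogeneous quadratic polynomials and $\pi\neq0$ is, up to sign, the second fundamental form at $\xi$. Expanding $\log\det(g^{ij})$ along $x'=0$, we find
$$\tr\pi=0,\qquad\tr A(0,1)=2|\pi|^2 .$$
The Gauss lemma on $\partial M$ gives $A_{ij}(x',0)x_ix_j=0$, and the terms of $A_{ij}x_ix_j$ that are linear in $t$ are odd in $x'$. Consequently, on each sphere $\{|x'|=\text{const},\ t=\text{const}\}$,
\begin{equation}\label{eq:means}
P:=\pi_{ij}x_ix_j\quad\text{and}\quad A_{ij}x_ix_j-2t^2|\pi x'|^2\quad\text{have mean zero.}
\end{equation}

The level sets of $t$ have second fundamental form $K=\frac12\partial_tg_{ij}$, whose trace is $H=\frac12\partial_t\log\det g=O(|x|^2)$. If $\bar R$ is their scalar curvature, the Gauss and Riccati equations give $R=\bar R-2\partial_tH-H^2-|K|^2$. Moreover $\bar R(0)=0$, because $\det g(x',0)=1-\frac13\overline{\mathrm{Ric}}_{ij}(0)x_ix_j+O(|x'|^3)$. Hence
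$$h=O(|x|^2),\qquad R=-|\pi|^2+O(|x|).$$

\emph{Step 2: the test function.} Consider on $\hn$ the nonzero measure
$$\mathrm d\kappa:=n(n-2)^2P^2D^{-n-1}\dd x ,$$
which has finite moments of order at most two. Let $\tau:=\int t\dd\kappa\big/\int\mathrm d\kappa>0$, and define
\begin{equation}\label{eq:Z}
Z:=\frac{n-2}2\,(t+\tau)\,P\,D^{-n/2}.
\end{equation}
Fix a smooth $\chi:\R^n\to[0,1]$ that equals $1$ for $|x|\leq1$ and $0$ for $|x|\geq2$, and set
$$w_\eps(x):=\chi(\sqrt\eps\,x)\big(U(x)+\eps Z(x)\big),\qquad W_\eps(x):=\eps^{-(n-2)/2}w_\eps(x/\eps).$$
Then $W_\eps$ is supported in $|x|\leq2\sqrt\eps$. With $\varrho:=1+|x|$ we have
$$U\asymp\varrho^{2-n},\qquad|\nabla U|\leq C\varrho^{1-n},\qquad|Z|+\varrho|\nabla Z|\leq C\varrho^{3-n}.$$
On the support of $w_\eps$ we have $\eps\varrho\leq3\sqrt\eps$. So, for small $\eps$, $\eps|Z|\leq U/2$ there, and $W_\eps\geq0$.

\emph{Step 3: the expansion.} After the substitution $x\mapsto\eps x$, the entries of $I(W_\eps)$ are built from the integrands
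\begin{gather*}
(\partial_tw_\eps)^2+g^{ij}(\eps x)\partial_iw_\eps\partial_jw_\eps+c_n\eps^2R(\eps x)w_\eps^2\quad\text{and}\quad w_\eps^p\qquad\text{on }\hn,\\
d_n\eps h(\eps x)w_\eps^2\quad\text{and}\quad w_\eps^q\qquad\text{on }\partial\hn,
\end{gather*}
each multiplied by $\sqrt{\det g(\eps x)}=1+O(\eps^3\varrho^3)$. The one containing $h$ is $O(\eps^3\varrho^{6-2n})$ and contributes $O(\eps^3)$. Each of the other three is $O(\varrho^{2-2n})$, and for $|x|\leq\eps^{-1/2}$ it has the form
$$F_0+\eps F_1+\eps^2F_2+O(\eps^3\varrho^{5-2n}),\qquad|F_k|\leq C\varrho^{2+k-2n},$$
with $F_k$ independent of $\eps$. The remainder contributes $O(\eps^3)$. Over the region $|x|\geq\eps^{-1/2}$, the integrand itself and each $\eps^kF_k$ have integral $O(\eps^{(n-2)/2})=O(\eps^{5/2})$. The three functions $F_1$ are
$$2\nabla U\cdot\nabla Z+2t\pi_{ij}\partial_iU\partial_jU,\qquad pU^{p-1}Z,\qquad qU^{q-1}Z .$$
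Each is $P$ times a function of $(|x'|,t)$, so its integral vanishes by \eqref{eq:means}. Therefore, for some $e\in\R^3$,
$$I(W_\eps)=\Big(\ih|\nabla U|^2,\ \ih U^p,\ \idh U^q\Big)+\eps^2e+O(\eps^{5/2}).$$
In particular $s_\eps:=s_{W_\eps}\to1$. Since $J_0(s_\eps U)\leq S$, we obtain
\begin{equation}\label{eq:expansion}
m(W_\eps)=J(s_\eps W_\eps)\leq S+\eps^2E+o(\eps^2),
\end{equation}
where $E$ is the coefficient of $\eps^2$ in $J(W_\eps)$, namely
$$E=\frac12\ih A_{ij}\partial_iU\partial_jU-\frac{c_n}2|\pi|^2\ih U^2+2\ih t\pi_{ij}\partial_iU\partial_jZ+\frac12J_0''(U)[Z,Z].$$
We call these four terms $E_1,\dots,E_4$.

\emph{Step 4: the sign of $E$.} We write each term as an integral against $\kappa$. The decay of the integrands justifies all integrations by parts. For fixed $t$, the divergence theorem on $\R^{n-1}$, applied to $PD^{-n}\pi x'$ and to $D^{1-n}\pi^2x'$, gives
\begin{equation}\label{eq:div}
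n\int P^2D^{-n-1}\dd x'=\int|\pi x'|^2D^{-n}\dd x'=\frac{|\pi|^2}{2(n-1)}\int D^{1-n}\dd x'.
\end{equation}
Integrating $\partial_t(P^2D^{-n})$ over $\hn$ gives
\begin{equation}\label{eq:bdry}
\int(t+T)\dd\kappa=\frac{(n-2)^2}2\idh P^2D^{-n}>0 .
\end{equation}
Since $\partial_iU=-(n-2)x_iD^{-n/2}$, it follows from \eqref{eq:means} and \eqref{eq:div} that
$$E_1=(n-2)^2\ih t^2|\pi x'|^2D^{-n}=\int t^2\dd\kappa .$$
Integrating by parts in $t$ and using \eqref{eq:div},
$$E_2=-c_n(n-2)|\pi|^2\ih t(t+T)D^{1-n}=-\frac12\int t(t+T)\dd\kappa .$$
Integrating by parts in $x'$ and using $\pi_{ij}\partial_{ij}U=n(n-2)PD^{-n/2-1}$,
$$E_3=-\int t(t+\tau)\dd\kappa .$$

For the last term, note that $a_n(p-1)U^{p-2}=n(n+2)D^{-2}$ and $b(q-1)U^{q-2}=nTD^{-1}$. From $\nabla D^{-n/2}=-nD^{-n/2-1}y$ and $\Delta D^{-n/2}=2nD^{-n/2-1}-n(n+2)D^{-n/2-2}$ we see that every harmonic function $Y$ satisfies
$$\big(-\Delta-n(n+2)D^{-2}\big)(YD^{-n/2})=2n\,(y\cdot\nabla Y-Y)\,D^{-n/2-1}.$$
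The function $Y=(t+\tau)P$ is harmonic, and $y\cdot\nabla Y-Y=(2t+\tau+T)P$. Thus
\begin{align*}
-\Delta Z-n(n+2)D^{-2}Z&=n(n-2)(2t+\tau+T)PD^{-n/2-1}&&\text{in }\hn,\\
-\partial_tZ-nTD^{-1}Z&=-\tfrac{n-2}2PD^{-n/2}&&\text{on }\partial\hn,
\end{align*}
the second line being a direct differentiation. We multiply both lines by $Z/2$, integrate, add, and use \eqref{eq:bdry}. This gives
$$E_4=\frac14\int\big[(t+\tau)(2t+\tau+T)-\tau(t+T)\big]\dd\kappa .$$
In the sum of the four terms the multiples of $t^2$ cancel. By the choice of $\tau$ and \eqref{eq:bdry},
$$E=\frac14\int(\tau^2-2\tau t-Tt)\dd\kappa=-\frac\tau4\int(t+T)\dd\kappa<0 .$$
The proposition now follows from \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:test} shows that $\mu_1<S$. Applying Proposition \ref{prop:lsc} to a minimizing sequence in $\cN$, we find $v\neq0$ with $m(v)=\mu_1$. Then $u_0:=s_v|v|$ belongs to $\cN$ and $J(u_0)=\mu_1$.

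Consider the finite measure
$$\omega:=(|\nabla u_0|^2+u_0^p)\dv+(u_0^2+u_0^q)\dd\sigma .$$
Restrict it to a collar of $\partial M$ and push it forward by the nearest point projection onto $\partial M$. By Lebesgue's differentiation theorem, the resulting measure has finite density at $\sigma$-almost every point. Hence
$$\omega(B_\rho(\xi))=O(\rho^{n-1})\quad\text{as }\rho\to0,\qquad\text{for $\sigma$-a.e. }\xi\in\partial M.$$
The nonumbilic points form a nonempty open subset of $\partial M$, so we can fix one with this property.

Let $W_\eps$ be given by Proposition \ref{prop:test} at this point, and put $\rho:=C_0\sqrt\eps$. Take a Lipschitz function $\eta:M\to[0,1]$ with $\eta=0$ on $B_\rho(\xi)$, $\eta=1$ outside $B:=B_{2\rho}(\xi)$ and $|\nabla\eta|\leq1/\rho$. By H\"older's inequality,
$$|I(\eta u_0)-I(u_0)|\leq C\omega(B)+\frac C{\rho^2}\int_Bu_0^2\dv\leq C\omega(B)+C\omega(B)^{2/p}=O\big(\rho^{(n-1)(n-2)/n}\big).$$
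As $n\geq7$, we have $(n-1)(n-2)>4n$, so the right-hand side is $o(\eps^2)$. It follows that $s:=s_{\eta u_0}\to1$ and
$$m(\eta u_0)=J(su_0)+o(\eps^2)\leq\mu_1+o(\eps^2).$$
Since $\eta u_0W_\eps=0$, Lemma \ref{lem:nehari}$(c)$ applies to $\eta u_0$ and $-W_\eps$. For small $\eps$ it gives
$$\mu_2\leq m(\eta u_0)+m(W_\eps)\leq\mu_1+S-c_0\eps^2+o(\eps^2)<\mu_1+S .$$
Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\appendix

\section{The proof of Lemma \ref{lem:null}}\label{app}

We use the sharp Sobolev inequality on the half-space in the form given by Maggi and Neumayer \cite[Theorem 2.1]{mn}, who extend the mass transport argument of \cite{cnv,naz}. Let $f\in H^1(\hn)$, and let $V\geq0$ satisfy $\ih V^p=\ih|f|^p$ and $\ih|x|^2V^p<\infty$. Then, for any $T\in\R$ and with $y=(x',t+T)$,
\begin{equation}\label{eq:mn}
n\ih V^q+T\idh|f|^q\leq q\Big(\ih|\nabla f|^2\Big)^{1/2}\Big(\ih V^p|y|^2\Big)^{1/2}.
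\end{equation}
(In \cite{mn} the $L^p$ norms are normalized to $1$; both sides are homogeneous of degree $q$.)

\begin{lemma}\label{lem:half}
If $f\in H^1(\hn)$ and $\ih|f|^p=\theta\Lambda$, then $J_0(f)\geq S\psi(\theta)$.
\end{lemma}

\begin{proof}
Take $V=\theta^{1/p}U$ in \eqref{eq:mn} and multiply by $(n-2)/q$. Since $|\nabla U|^2=(n-2)^2U^p|y|^2$, Young's inequality gives
\begin{equation}\label{eq:young}
\frac{a_n}q\,\theta^{1-1/n}\ih U^q+\frac bq\idh|f|^q\leq\frac12\ih|\nabla f|^2+\frac\theta2\ih|\nabla U|^2 .
\end{equation}
Now $\frac12|\nabla U|^2+\frac{a_n}pU^p=\frac{(n-2)^2}2U^q$, so \eqref{eq:young} can be rewritten as
$$J_0(f)\geq\psi(\theta)\,\frac{(n-2)^2}{2(n-1)}\ih U^q .$$
For $f=U$ and $\theta=1$, the divergence theorem applied to $U^qy$ shows that \eqref{eq:young} is an equality. Hence the factor multiplying $\psi(\theta)$ is $J_0(U)=S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:null}]
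We move most of $w_k$ to the half-space by maps that are almost isometries. Passing to a subsequence, we may assume that $J(w_k)$ converges to its lower limit and that the measures
$$\omega_k:=(|\nabla w_k|^2+|w_k|^p)\dv+|w_k|^q\dd\sigma$$
converge weakly to a finite measure $\omega$ on $M$.

Fix a small $\delta>0$. Cover $M$ by finitely many charts $O_i$, mapped onto bounded relatively open subsets of $\overline{\hn}$ with boundary corresponding to boundary, in which $g$ lies between $1-\delta$ and $1+\delta$ times the Euclidean metric. After horizontal translations, the images are pairwise disjoint. By inner regularity there are disjoint compact sets $K_i\subset O_i$ with $\omega(M\smallsetminus\bigcup_iK_i)<\delta$. Choose smooth functions $\zeta_i:M\to[0,1]$ with disjoint compact supports in the $O_i$ and with $\zeta_i=1$ on $K_i$. Let $\zeta:=\sum_i\zeta_i$, and let $f_k\in H^1(\hn)$ be the sum of the functions $\zeta_iw_k$, each read in its own chart.

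Since $w_k\to0$ in $L^2(M)$ and in $L^2(\partial M)$, all terms containing $R$, $h$ or $\nabla\zeta$ tend to zero. Also $0\leq1-\zeta^2\leq1-\zeta^q\leq1-\zeta^p$. Therefore
$$|J(w_k)-J_0(f_k)|+\Big|\im|w_k|^p\dv-\ih|f_k|^p\Big|\leq C\delta+C\int(1-\zeta^p)\dd\omega_k+o(1),$$
with $C$ independent of $k$ and $\delta$. The last integral tends to $\int(1-\zeta^p)\dd\omega<\delta$. Apply Lemma \ref{lem:half} to $f_k$, let $k\to\infty$, and then let $\delta\to0$. As $\psi$ is continuous, we obtain $\lim J(w_k)\geq S\psi(\theta)$.
\end{proof}

\end{document}
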